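\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Av}[1]{\big\langle #1\big\rangle}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Ent}{\operatorname{Ent}}

\begin{document}

\title{The optimal rate in the diffusion limit of kinetic equations\\ for several species of charged particles}
\author{Claude}
\date{Autonomous unpublished manuscript}
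\maketitle

\begin{abstract}
We consider the Vlasov--Poisson--Fokker--Planck system for $N$ species in a bounded domain of $\R^d$ with diffuse reflection. Wu, Lin and Liu proved that, as the scaled mean free path $\ep$ tends to zero, renormalized solutions converge along subsequences to weak solutions of the Poisson--Nernst--Planck system. We obtain the optimal rate. For positive Lipschitz data of any size that are Maxwellian on the wall, every renormalized solution is within $O(\ep)$ of the limit plus an explicit initial layer, for as long as the limit is bounded. The estimate is uniform on $[0,\infty)$ if $d=2$ or $N\le2$. Without the condition on the wall we obtain the rate $\sqrt\ep$, which is sharp when the error is measured through the free energy. For general data of bounded free energy, we show that the convergence of Wu, Lin and Liu is locally uniform in $t>0$.
\end{abstract}

\section{Introduction}

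An electrolyte contains several kinds of ions, which differ in mass, valence and mobility. Their concentrations $n_1,\dots,n_N$ are commonly computed from the Poisson--Nernst--Planck (PNP) system
\begin{equation}\label{pnp}
\partial_tn_i+\nabla\cdot J_i=0,\qquad J_i=-D_i(\nabla n_i+z_in_i\nabla\phi),\qquad
-\varpi\Delta\phi=\sum_{i=1}^Nz_in_i+\rho_b(x).
\end{equation}
Here $\phi$ is the electric potential, $z_i$ are the valences, $D_i>0$ the diffusivities, $\varpi>0$ the scaled permittivity and $\rho_b$ a fixed background charge.

A finer description follows the distributions $f_i^\ep(t,x,v)$ of the ions in phase space and treats the solvent as a heat bath. In the low field scaling of \cite{WLL}, this gives the Vlasov--Poisson--Fokker--Planck (VPFP) system
\begin{equation}\label{vpfp}
\begin{gathered}
\partial_tf_i^\ep+\frac1\ep v\cdot\nabla_xf_i^\ep-\frac{\kappa_iz_i}\ep\nabla\phi^\ep\cdot\nabla_vf_i^\ep
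=\frac{\zeta_i}{\ep^2}\nabla_v\cdot(vf_i^\ep+\kappa_i\nabla_vf_i^\ep),\\
-\varpi\Delta\phi^\ep=\sum_{i=1}^Nz_i\int_{\R^d}f_i^\ep\,dv+\rho_b .
\end{gathered}
\end{equation}
The parameter $\ep$ is the scaled mean free path, and $\kappa_i,\zeta_i>0$ are ratios of masses and of relaxation times. Formally, \eqref{vpfp} reduces to \eqref{pnp} with $D_i=\kappa_i/\zeta_i$ as $\ep\to0$. Our subject is the size of the error in this reduction.

For one species, the limit was justified by Poupaud and Soler \cite{PS} and by Goudon \cite{Go}, in two dimensions or for short times. El Ghani and Masmoudi \cite{EM} removed these restrictions by using renormalized solutions, following \cite{MT}. Wu, Lin and Liu \cite{WLL} then treated several species in a bounded domain with diffuse reflection; see \cite{CH} for the linear equation with specular reflection. These works rely on compactness and give no rate.

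Rates are known for strong solutions, with one species and no boundary. Herda and Rodrigues \cite{HR} obtained estimates uniform in time in a weakly nonlinear regime in two dimensions. Zhong \cite{Zh} found the optimal rate near a global Maxwellian; see also \cite{FQ} for that regime. For large data in a weighted $L^p$ space with some H\"older regularity in $x$, Blaustein \cite{Bl} proved the rate $\ep^{(p-d)/(p-1)}$, $p>d$, in a space-time $L^2$ norm on bounded time intervals. Relative entropy estimates for related kinetic limits are given in \cite{CCP,CJ,BDM}. We know of no earlier rate for renormalized solutions of \eqref{vpfp}, or in the presence of a diffusely reflecting wall.

In this paper we prove the optimal rate $\ep$ in the setting of \cite{WLL}: renormalized solutions, a diffusely reflecting wall, any dimension, and any number of species with arbitrary parameters. The data may be large and need not be Maxwellian inside the domain. The estimate holds at every time, with a constant that does not grow in time if the solution of \eqref{pnp} is globally bounded. We also strengthen the convergence in \cite{WLL} without adding any hypothesis.

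We use the relative entropy and modulated energy methods \cite{Ya,Br}, which meet two obstacles here. The first is the term $\sum_iz_i\int(n_i^\ep-n_i)\nabla(\phi^\ep-\phi)\cdot J_i/n_i$. For one species it can be rewritten through the Maxwell stress \cite{Br}. For several species this fails, and the free energy does not even make the integrand integrable. We truncate the distribution function in the part of the relative entropy that is coupled to the correctors. The idea of truncating a relative entropy comes from Fischer's work on reaction--diffusion systems \cite{Fi}. A concave truncation turns out to preserve both the dissipation in the interior and the Darroz\`es--Guiraud inequality on the wall.

The second obstacle is that the first-order corrector violates the reflection law, which by itself would limit the rate to $\sqrt\ep$. As in linear transport theory \cite{BSS,Po}, we add a boundary layer given by a Milne problem. Solutions of such problems are in general only $C^{1/2}$ at the grazing set \cite{KW}. Our stability estimate is arranged so that it needs only a supremum bound on the layer and an $L^2$ bound on its velocity gradient.

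Section 2 defines the solutions and states the results. Section 3 proves the stability estimate (Proposition \ref{stab}) and deduces the rate (Theorem \ref{main}). Section 4 treats sharpness (Theorem \ref{sharp}) and general data (Theorem \ref{general}).

\section{Preliminaries and main results}

\subsection{Boundary and initial conditions}

Let $\Omega\subset\R^d$, $d\ge2$, be a smooth bounded connected domain with outward normal $\nu$. Put
\[
M(v)=(2\pi)^{-d/2}e^{-|v|^2/2},\qquad \av{u}=\int_{\R^d}uM\,dv,\qquad L=-\Delta_v+v\cdot\nabla_v .
\]
We write $\|\cdot\|$ and $\|\cdot\|_1$ for the $L^2$ and $L^1$ norms on $\Omega\times\R^d$ with respect to $M\,dx\,dv$, and also use them for functions of $x$ alone. The symbol $\int$ without a domain or a measure means $\int_\Omega dx$. Constants $c,C>0$, including those implied by $\lesssim$, do not depend on $\ep$, $t$ or the kinetic solution.

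Set $a_i=\sqrt{\kappa_i}$, $F_i^\ep(t,x,v)=a_i^df_i^\ep(t,x,a_iv)/M(v)$ and $E^\ep=-\nabla\phi^\ep$. The kinetic equations become $\cK_i[E^\ep]F_i^\ep=0$, where
\[
\cK_i[E]F=\partial_tF+\frac{a_i}\ep\big(v\cdot\nabla_xF+z_iE\cdot(\nabla_vF-vF)\big)+\frac{\zeta_i}{\ep^2}LF .
\]
The densities and currents are $n_i^\ep=\av{F_i^\ep}$ and $J_i^\ep=(a_i/\ep)\av{vF_i^\ep}$.

For $x\in\partial\Omega$, the measures $dm_\pm=\sqrt{2\pi}\,(v\cdot\nu)_\pm M\,dv$ are probability measures on the outgoing and the incoming velocities. Diffuse reflection is the following condition on the trace $\gamma F_i^\ep$:
\begin{equation}\label{bc}
\gamma F_i^\ep(t,x,v)=\int\gamma F_i^\ep(t,x,\cdot)\,dm_+\qquad\text{for } v\cdot\nu<0 .
\end{equation}
All potentials have zero mean and satisfy $\partial_\nu\phi=0$. All initial data are neutral, that is, $\int(\sum_iz_in_i+\rho_b)=0$. The system \eqref{pnp} is supplemented with $J_i\cdot\nu=0$.

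Let $H(s|s')=s\log(s/s')-s+s'$. For a probability measure $m$, put
\[
\Ent_m(u)=\int H\Big(u\,\Big|\int u\,dm\Big)dm=\inf_{s>0}\int H(u|s)\,dm .
\]
The free energy and its dissipation in the interior and on the wall are
\begin{gather*}
\cE^\ep=\sum_i\int\av{H(F_i^\ep|1)}+\frac\varpi2\|E^\ep\|^2,\\
\mathcal D_i=\frac{\zeta_i}{\ep^2}\int\Big\langle\frac{|\nabla_vF_i^\ep|^2}{F_i^\ep}\Big\rangle,\qquad
\mathcal B_i=\frac{a_i}{\sqrt{2\pi}\,\ep}\int_{\partial\Omega}\Ent_{m_+}(\gamma F_i^\ep)\,dS .
\end{gather*}

\subsection{Main results}

\begin{definition}\label{def}
Nonnegative functions $F_i^\ep\in C([0,\infty);L^1(M\,dx\,dv))$ with $\cE^\ep(0)<\infty$, together with their potential $\phi^\ep$, form a \emph{renormalized solution} if the following hold.

(1) The equation $\partial_tn_i^\ep+\nabla\cdot J_i^\ep=0$, with $J_i^\ep\cdot\nu=0$, holds weakly.

(2) The functions $F=F_i^\ep$ have traces that satisfy \eqref{bc}, and
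\begin{equation}\label{ren}
\begin{split}
\frac d{dt}\int\av{\Theta}={}&\int\Big\langle\partial_t\Theta+\frac{a_i}\ep v\cdot\nabla_x\Theta\Big\rangle
+\int\Big\langle\Big(\frac{a_iz_i}\ep FE^\ep-\frac{\zeta_i}{\ep^2}\nabla_vF\Big)\cdot\nabla_v\big[\partial_s\Theta(\cdot,F)\big]\Big\rangle\\
&-\frac{a_i}\ep\int_{\partial\Omega}\Av{(v\cdot\nu)\,\Theta(\cdot,\gamma F)}\,dS .
\end{split}
\end{equation}
Here $\Theta(t,x,v,s)$ is any smooth function that is independent of $s$ for large $s$, such that $\Theta,\partial_s\Theta,\partial_s^2\Theta$ are bounded and the other derivatives grow at most polynomially in $v$. In the interior terms, $\Theta$ and its partial derivatives are evaluated at $s=F$.

(3) For all $t\ge0$, $\ \cE^\ep(t)+\sum_i\int_0^t(\mathcal D_i+\mathcal B_i)\,dt'\le\cE^\ep(0)$.
\end{definition}

Identity \eqref{ren} follows from the usual Green formula for test functions $\beta(f)\psi(t,x,v)$, by density of sums of such products and a cutoff in $v$. For existence, see \cite{Mi} and \cite[Theorem 3.1]{WLL}. Our results apply to every solution, however it is constructed.

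\begin{remark}
We depart from the formulas of \cite{WLL} in two places. As in \cite{Mi}, the reflection law is imposed on the trace and not on its renormalizations. Also, the diffusivity is $\kappa_i/\zeta_i$ and not $1/\zeta_i$, because the $i$-th Maxwellian in the original variables has covariance $\kappa_i\mathbb I$.
\end{remark}

For the rate we fix a profile $F_0=(F_{i,0})$ and assume:
\begin{itemize}
\item[(A)] $\rho_b\in C^\infty(\overline\Omega)$. Each $F_{i,0}$ is Lipschitz on $\overline\Omega\times\R^d$ and lies between two positive constants. The densities $n_{i,0}=\av{F_{i,0}}$ are neutral.
\end{itemize}
No compatibility condition is imposed on $n_{i,0}$. Let $(n,\phi)$ be the classical solution of \eqref{pnp} with these data, defined on its maximal interval $[0,T^*)$. Put
\[
\omega=\max_i\sup_{\partial\Omega\times\R^d}|F_{i,0}-n_{i,0}| ,
\]
so that $\omega=0$ exactly when the profile is Maxwellian on the wall. We measure the error by
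\[
Z_i^\ep=F_i^\ep-n_i-e^{-\zeta_itL/\ep^2}(F_{i,0}-n_{i,0}),\qquad
X^\ep(t)=\sum_i\int\av{\Upsilon(Z_i^\ep)}+\|\nabla\phi^\ep-\nabla\phi\|^2,
\]
where $\Upsilon(s)=|s|\log(1+|s|)$. If $F\ge0$ and $G$ lies between two positive constants, then $\Upsilon(F-G)$ is comparable to $H(F|G)$. Thus $X^\ep$ is a relative free energy.

\begin{theorem}\label{main}
Assume {\rm(A)}. Let $0<T<T^*$, or let $T=\infty$ if $n$ is global and bounded. There are $C,\ep_0>0$ such that, for $\ep\le\ep_0$, every renormalized solution satisfies
\begin{equation}\label{est}
\sup_{0\le t<T}X^\ep(t)\le C\big(X^\ep(0)+\ep^2+\ep\,\omega^2\big).
\end{equation}
In particular, if $\omega=0$ and $X^\ep(0)=O(\ep^2)$, then for $0\le t<T$
\begin{equation}\label{rate}
\|n_i^\ep-n_i\|_1+\|\nabla\phi^\ep-\nabla\phi\|\lesssim\ep,\qquad
\|F_i^\ep-n_i\|_1\lesssim\ep+e^{-\zeta_it/\ep^2}.
\end{equation}
One may always take $T=\infty$ if $d=2$, if $N\le2$, or if all the $z_i$ have the same sign.
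\end{theorem}

The actual data $F^\ep(0)$ need only have finite free energy. They enter through $X^\ep(0)$, which vanishes if $F^\ep(0)=F_0$. The next result shows that the powers of $\ep$ in \eqref{est} and in the bound for $F_i^\ep$ cannot be improved.

\begin{theorem}\label{sharp}
Assume {\rm(A)} and $F^\ep(0)=F_0$.

{\rm(1)} If $\omega=0$ and $n$ is not stationary, there are $i$ and $0<t_1<t_2<T^*$ such that $\int_{t_1}^{t_2}\|F_i^\ep-n_i\|_1\,dt\ge c\,\ep$ for all small $\ep$.

{\rm(2)} If $\av{(v\cdot\nu)F_{i,0}}\not\equiv0$ on $\partial\Omega$ for some $i$, then $\sup_{t\le\ep^2}X^\ep(t)\ge c\,\ep$ for all small $\ep$.
\end{theorem}

Finally we drop (A) and assume only that $\rho_b\in L^\infty(\Omega)$ and $\sup_\ep\cE^\ep(0)<\infty$. Let $T<\infty$. By \cite[Theorem 2.1]{WLL}, every sequence $\ep\to0$ has a subsequence along which
\begin{equation}\label{wll}
\int_0^T\|F_i^\ep-n_i\|_1\,dt\to0,\qquad\text{with }\sqrt{n_i}\in L^2(0,T;H^1(\Omega)),
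\end{equation}
and $\phi^\ep\to\phi$ in $L^2(0,T;W^{1,p}(\Omega))$ for $p<2$. The limit is a weak solution of \eqref{pnp}, and its initial data are the weak limits of $n_i^\ep(0)$.

\begin{theorem}\label{general}
Under these hypotheses, along any sequence satisfying \eqref{wll},
\[
\sup_{t_0\le t\le T}\big(\|F_i^\ep(t)-n_i(t)\|_1+\|\phi^\ep(t)-\phi(t)\|_{W^{1,p}}\big)\to0\qquad(0<t_0<T,\ 1\le p<2).
\]
If $d=2$, one may take $p=2$, and the whole family converges provided that the $n_i^\ep(0)$ converge weakly.
\end{theorem}

\begin{remark}
Two questions are left open. First, for $d\ge3$ and $N\ge3$ we do not know whether $n$ always stays bounded. This is a question about \eqref{pnp} alone; see \cite{BFPR,CIL}. After a possible blow-up we have only Theorem \ref{general}. Second, for $\omega>0$ we obtain the rate $\sqrt\ep$ in $L^1$. Theorem \ref{sharp}(2) rules out a better bound on $X^\ep$ in general, but not a better bound in $L^1$. We also note that Theorem \ref{main} does not contain the result of \cite{Bl}, which uses a different norm and allows vacuum and rougher data.
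\end{remark}

\section{Proof of Theorem \ref{main}}

\subsection{A stability estimate for renormalized solutions}

Let $G_i$ be smooth functions on $[0,T)\times\overline\Omega\times\R^d$ whose derivatives grow at most polynomially in $v$, locally uniformly in $t$. In this subsection $n_i$ denotes $\av{G_i}$. We suppose that these densities are neutral and let $\phi$ be their potential. Put
\[
E=-\nabla\phi,\qquad\mu_i=\log n_i+z_i\phi,\qquad\delta\phi=\phi^\ep-\phi,\qquad\delta E=E^\ep-E .
\]

\begin{proposition}\label{stab}
Suppose that there are $\Lambda\ge2$, $\lambda(t)\ge0$ and $P_i(t,x,v)\ge0$ such that
\begin{itemize}
\item[\rm(H1)] $\Lambda^{-1}\le G_i\le\Lambda$, $\ |E|\le\Lambda$, and $\int G_i\,dm_\pm=n_i$ on $\partial\Omega$;
\item[\rm(H2)] $|G_i-n_i|\le\ep\lambda(1+|v|)$, $\ |\nabla_vG_i|\le\ep\lambda+P_i$, and $\ep\lambda\le\Lambda$;
\item[\rm(H3)] $\Gamma=\lambda+\lambda^2+\sum_i(\|\nabla\mu_i\|_\infty^2+\|\partial_tn_i\|_\infty)$ satisfies $\int_0^T\Gamma\,dt\le\Lambda$.
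\end{itemize}
Write $R_i=\cK_i[E]G_i$ as $R_i'+R_i''$ with $\av{R_i'}=0$, and set
\begin{align*}
\cR_i={}&\ep^2\int_0^T\|R_i'\|^2dt+\Big(\int_0^T\|R_i''\|\,dt\Big)^2+\frac1\ep\int_0^T\lambda\int\av{(1+|v|)P_i^2}\,dt\\
&+\frac1\ep\int_0^T\!\!\int_{\partial\Omega}\int|G_i-n_i|\,dm_-\,dS\,dt .
\end{align*}
Then, for $\ep\le\ep_0$ and every renormalized solution, $\cH=\sum_i\int\av{H(F_i^\ep|G_i)}+\frac\varpi2\|\delta E\|^2$ satisfies
\[
\sup_{0\le t<T}\cH(t)\le C\Big(\cH(0)+\sum_i\cR_i\Big).
\]
The constants $C$ and $\ep_0$ depend only on $\Lambda$, $\Omega$ and the physical parameters.
\end{proposition}

\begin{proof}
We omit the index $i$ and write $F=F_i^\ep$. Differential inequalities are meant in integrated form on $[0,t]$.

\emph{Step 1. The truncated functional.}
Let $h=\log(G/n)$, so that $|h|\le2\log\Lambda$ and $|h|\lesssim|G-n|$. Put $K=e\Lambda^5$. Choose a smooth, concave, nondecreasing function $\beta$ such that
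\begin{equation}\label{beta}
\beta(s)=s\ \text{ on }[0,K],\qquad\beta\text{ is constant for large }s,\qquad s|\beta''(s)|\le\frac1{16\log\Lambda}.
\end{equation}
This is possible because $\int^\infty ds/s=\infty$. Concavity gives $s\beta'(s)\le\beta(s)\le s$. Below, $\beta,\beta',\beta''$ are evaluated at $F$. Define
\[
\cH_0=\sum\int\av{H(F|n)}+\frac\varpi2\|\delta E\|^2,\qquad\cM=\cH_0-\sum\int\av{\beta h},\qquad w=\frac\beta G-1 .
\]
Since $\av{G}=n$, we have $\cM=\cH+\sum\int\av{(F-\beta)h}$. On $\{F>K\}$ we have $H(F|G)\ge4F\log\Lambda$ and $w\ge1$. Moreover $w$ is bounded. Hence
\begin{equation}\label{equiv}
\tfrac12\cH\le\cM\le\tfrac32\cH,\qquad w^2+F\mathbf 1_{F>K}\lesssim H(F|G),\qquad\mathbf 1_{F>K}\le|w| .
\end{equation}

\emph{Step 2. Evolution of $\cM$.}
Let $\cE$ be the free energy of the densities $n_i$. The Poisson equations give
\begin{gather*}
\cH_0=\cE^\ep-\cE-\sum\int(n^\ep-n)\mu,\qquad\frac{d\cE}{dt}=\sum\int\mu\,\partial_tn,\\
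\sum z\int(n^\ep-n)\partial_t\phi=\sum z\int\delta\phi\,\partial_tn .
\end{gather*}
By parts (1) and (3) of Definition \ref{def}, it follows that
\begin{equation}\label{H0}
\frac{d\cH_0}{dt}\le-\sum\Big(\mathcal D+\mathcal B+\frac a\ep\int\av{vF}\cdot\nabla\mu+\int(n^\ep-n)\partial_t\log n+z\int\delta\phi\,\partial_tn\Big).
\end{equation}
Next, the definition of $R$ can be written as
\[
\partial_th+\frac a\ep v\cdot\nabla_xh=\frac RG-\partial_t\log n-\frac a\ep\big(v\cdot\nabla\mu+zE\cdot\nabla_vh\big)-\frac\zeta{\ep^2}\big(Lh-|\nabla_vh|^2\big).
\]
Gaussian integration by parts gives $\av{F\nabla_v(\beta'h)}=\av{\beta\nabla_vh}-\av{v(\beta-F\beta')h}$. Therefore \eqref{ren}, with $\Theta=\beta(s)h$, yields
\begin{equation}\label{bh}
\begin{split}
\frac d{dt}\int\av{\beta h}={}&\int\av{(1+w)R}-\int\av\beta\,\partial_t\log n-\frac a\ep\int\av{v\beta}\cdot\nabla\mu\\
&+\frac{az}\ep\int\delta E\cdot\av{\beta\nabla_vh}-\frac{az}\ep\int E^\ep\cdot\av{v(\beta-F\beta')h}\\
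&-\frac\zeta{\ep^2}\int\Av{2\beta'\nabla_vF\cdot\nabla_vh-\beta|\nabla_vh|^2+\beta''h|\nabla_vF|^2}\\
&-\frac a\ep\int_{\partial\Omega}\av{(v\cdot\nu)\beta(\gamma F)h}\,dS .
\end{split}
\end{equation}
Put $J_G=(a/\ep)\av{vG}$. Then $\av R=\partial_tn+\nabla\cdot J_G$, and $J_G\cdot\nu=0$ by (H1). Also $\av{\beta\nabla_vh}=\av{vG}+\av{w\nabla_vG}$. Subtracting \eqref{bh} from \eqref{H0}, we obtain
\begin{equation}\label{dM}
\frac{d\cM}{dt}\le\sum\Big(-\frac\zeta{\ep^2}\int\av Q+A_1+\dots+A_6\Big),
\end{equation}
where $Q=|\nabla_vF|^2/F-2\beta'\nabla_vF\cdot\nabla_vh+\beta|\nabla_vh|^2$ and
\begin{align*}
A_1&=\frac\zeta{\ep^2}\int\av{\beta''h|\nabla_vF|^2},&
A_2&=-\int\av{F-\beta}\partial_t\log n-\frac a\ep\int\av{(1-\beta')\nabla_vF}\cdot\nabla\mu,\\
A_3&=-\int\av{(w+z\,\delta\phi)R},&
A_4&=-\frac{az}\ep\int\delta E\cdot\av{w\nabla_vG},\\
A_5&=\frac{az}\ep\int E^\ep\cdot\av{v(\beta-F\beta')h},&
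A_6&=\frac a\ep\int_{\partial\Omega}\av{(v\cdot\nu)\beta(\gamma F)h}\,dS-\mathcal B .
\end{align*}

\emph{Step 3. The interior terms.}
Completing the square and using $F\beta'\le\beta$, we find
\begin{equation}\label{Q}
Q=\Big(\frac1F-\frac{\beta'^2}\beta\Big)|\nabla_vF|^2+\frac{G^2}\beta|\nabla_vw|^2\ge(1-\beta')\frac{|\nabla_vF|^2}F+c|\nabla_vw|^2 .
\end{equation}
Young's inequality also gives $|\nabla_vF|^2/F\le2Q+2\beta|\nabla_vh|^2$. Write $q=\zeta\ep^{-2}\int\av Q$. By \eqref{beta}, \eqref{equiv} and (H2),
\[
A_1\le\frac q4+\frac C{\ep^2}\int\av{|h||\nabla_vG|^2\mathbf 1_{F>K}}\le\frac q4+C\lambda^2\cM+\frac{C\lambda}\ep\int\av{(1+|v|)P^2}.
\]
The functions $F-\beta$ and $1-\beta'$ vanish for $F\le K$. So \eqref{equiv} and \eqref{Q} give
\[
A_2\le\frac q8+C\big(\|\partial_tn\|_\infty+\|\nabla\mu\|_\infty^2\big)\cM .
\]
Since $\av{R'}=0$, the Poincar\'e inequalities in $v$ and in $x$ give
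\[
A_3\le\|\nabla_vw\|\,\|R'\|+C\sqrt\cM\,\|R''\|\le\frac q8+C\ep^2\|R'\|^2+C\sqrt\cM\,\|R''\| .
\]
In $A_4$ we move the derivative away from $G$, writing $\av{w\nabla_vG}=\av{(G-n)(vw-\nabla_vw)}$. By (H2),
\[
A_4\le C\lambda\|\delta E\|\big(\|w\|+\|\nabla_vw\|\big)\le\frac q8+C(\lambda+\lambda^2)\cM .
\]
In $A_5$ we use $|\beta-F\beta'|\lesssim\mathbf 1_{F>K}\le\min(|w|,w^2)$, the splitting $E^\ep=E+\delta E$, and the Gaussian inequality $\av{|v|^2w^2}\lesssim\av{w^2+|\nabla_vw|^2}$. This gives
\[
A_5\le C\lambda\big(\|w\|^2+\|\nabla_vw\|^2+\|\delta E\|\,\|w\|\big)\le C\lambda\cM+C\ep^2\lambda q .
\]
Since $\ep\lambda\le\Lambda$, the last term is at most $q/8$ for small $\ep$.

\emph{Step 4. The wall.}
For $s\ge0$ and $s'>0$,
\[
H(\beta(s)|\beta(s'))=\int_{s'}^s\big(\beta(s)-\beta(u)\big)\frac{\beta'(u)}{\beta(u)}\,du\le\int_{s'}^s\frac{s-u}u\,du=H(s|s').
\]
Thus $\Ent_{m_+}(\beta(\gamma F))\le\Ent_{m_+}(\gamma F)$. By (H1) we have $\int e^h\,dm_+=1$, so the variational formula for entropy gives $\int\beta(\gamma F)h\,dm_+\le\Ent_{m_+}(\beta(\gamma F))$. The outgoing part of the integral in $A_6$ is therefore at most $\mathcal B$. Since $\beta$ is bounded,
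\[
A_6\le\frac C\ep\int_{\partial\Omega}\int|G-n|\,dm_-\,dS .
\]

We insert these bounds in \eqref{dM}. The multiples of $q$ are absorbed, and
\[
\cM(t)\le\cM(0)+C\int_0^t\Gamma\cM\,dt'+\frac12\sup_{[0,t]}\cM+C\sum_i\cR_i .
\]
Gronwall's lemma, (H3) and \eqref{equiv} finish the proof.
\end{proof}

\subsection{The limit system and the Milne problem}

The following lemma collects essentially classical facts about \eqref{pnp}; compare \cite{GG,BHN,CIL}.

\begin{lemma}\label{lpnp}
Assume {\rm(A)}. If $n$ is bounded on $(0,T')$, where $T'\le T^*$, then on that interval $n_i\ge c$, $|\nabla\phi|\le C$, and
\begin{equation}\label{J}
|\partial_t^j\nabla^kJ_i|\le Ct^{-j-k/2}e^{-ct}\quad(2j+k\le3),\qquad\int_0^{T'}\|\nabla J_i\|^2dt\le C .
\end{equation}
If $d=2$, if $N\le2$, or if all the $z_i$ have the same sign, then $n$ is global and bounded.
\end{lemma}

\begin{proof}
Put $\rho=\sum_iz_in_i+\rho_b$. The equations read
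\[
\partial_tn_i-D_i\Delta n_i=D_iz_i(\nabla\phi\cdot\nabla n_i-n_i\rho/\varpi),\qquad\partial_\nu n_i=0 .
\]
A fixed point argument in $L^\infty$ gives a unique solution, which continues as long as it is bounded.

Suppose that $n$ is bounded. Then so is $\nabla\phi$. The lower bound follows from the maximum principle for $t\le1$, and from Harnack's inequality and conservation of mass for $t\ge1$. For $t\le1$, the Neumann heat semigroup satisfies
\[
\|\nabla e^{t\Delta}u\|_\infty\lesssim\min\big(\|\nabla u\|_\infty,\,t^{-1/2}\|u\|_\infty\big).
\]
Duhamel's formula therefore bounds $\nabla n_i$, and testing with $\Delta n_i$ bounds $n_i$ in $L^2_tH^2_x$ on bounded time intervals. We now apply Schauder estimates to $n_i$ minus a constant on parabolic cylinders of radius $\sqrt t/2$, together with the elliptic Schauder estimates for $\phi$. Inductively, $|\partial_t^j\nabla^kn_i|\lesssim t^{(1-2j-k)/2}$ for $t\le1$ and $2j+k\ge1$, and all derivatives are bounded for $t\ge1$. This proves \eqref{J} if $T'<\infty$.

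Let $T'=\infty$. With $\mu_i=\log n_i+z_i\phi$, the free energy satisfies $\cE'=-\sum_iD_i\int n_i|\nabla\mu_i|^2$. By compactness, $n(t)$ has a limit point $n^\infty$ for which all the $\mu_i$ are constant. The difference $Y=\cE(n)-\cE(n^\infty)$ is then the relative free energy, so $\|n-n^\infty\|^2\lesssim Y$. By convexity, conservation of mass and Poincar\'e's inequality,
\[
Y\le\sum_i\int(n_i-n_i^\infty)\mu_i\lesssim\sqrt Y\sum_i\|\nabla\mu_i\| .
\]
Hence $Y'\le-cY$. By interpolation, $n\to n^\infty$ exponentially in every $C^k$, which gives \eqref{J}.

For the last assertion we use, for $p>1$,
\begin{equation}\label{Lp}
\frac1{D_i}\frac d{dt}\int n_i^p+\frac{4(p-1)}p\|\nabla n_i^{p/2}\|^2=-\frac{p-1}\varpi z_i\int n_i^p\rho .
\end{equation}
If the valences have the same sign, the right side is at most $C\int n_i^p$. If $N=2$ and $z_1z_2<0$, multiply by $|z_i|^{p-1}$ and add. The sum of the right sides is at most $C\sum_i\int n_i^p$, because $(s^p-s'^p)(s-s')\ge0$. In both cases, the Gagliardo--Nirenberg inequality and conservation of mass bound every $L^p$ norm uniformly in time.

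If $d=2$, we use
\[
\frac d{dt}\sum_i\frac1{D_i}\int H(n_i|1)+4\sum_i\|\nabla\sqrt{n_i}\|^2=-\frac1\varpi\int(\rho-\rho_b)\rho\le C .
\]
As $\cE$ is bounded, Ladyzhenskaya's inequality gives $\int_t^{t+1}\|n\|^2dt'\le C$. The same inequality and \eqref{Lp} with $p=2$ give $\frac d{dt}\|n_i\|^2\lesssim(1+\|\rho\|^2)\|n_i\|^2$. By the uniform Gronwall lemma, $\|n\|$ is bounded, and so $\nabla\phi$ is bounded in every $L^p$, $p<\infty$.

In all three cases, Duhamel's formula for the equation in divergence form now bounds $n$ in $L^\infty$.
\end{proof}

The boundary layer is built from one scalar problem on a half-plane.

\begin{lemma}\label{milne}
There is a smooth function $b(y,p)$ on $(0,\infty)\times\R$ such that
\begin{equation}\label{b}
p\,\partial_yb-\partial_p^2b+p\,\partial_pb+b=0,\qquad0\le b\le\min(1,e^{p-y}),
\end{equation}
and $b(y,p)\to1$ as $y\to0$ for each $p>0$. Moreover, for every $k$,
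\begin{equation}\label{db}
\int_0^\infty\!\!\int_\R(1+p^2)^k|\partial_pb|^2e^{-p^2/2}\,dp\,dy<\infty .
\end{equation}
\end{lemma}

\begin{proof}
Consider the process $dY=-V\,dt$, $dV=-V\,dt+\sqrt2\,dB$ started at $(y,p)$, where $B$ is a Brownian motion. Let $t_*$ be the first zero of $Y$, and put $b=\mathbb E\,e^{-t_*}$. Extend $b$ by zero to $y\le0$, and let $S_t$ be the transition semigroup. By the Markov property,
\[
|b-e^{-t}S_tb|\le2\,\mathbb P(t_*\le t)=o(t)
\]
locally uniformly in $y>0$. So $b$ solves the equation in the sense of distributions, and it is smooth by H\"ormander's theorem.

If $p>0$, then $t_*\to0$ almost surely as $y\to0$, which gives the boundary value. The process $e^{V-Y-t}=e^{p-y+\sqrt2B_t-t}$ is a positive martingale, and $V_{t_*}\ge0$ on $\{t_*<\infty\}$. Optional stopping gives $b\le e^{p-y}$.

Finally, let $\vartheta(p)\ge0$ be smooth and compactly supported. Multiplying the equation by $\vartheta be^{-p^2/2}$, we get
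\[
\int_\R\vartheta\,(|\partial_pb|^2+b^2)e^{-p^2/2}dp=\frac12\int_\R(\vartheta''-p\vartheta')b^2e^{-p^2/2}dp-\frac12\frac d{dy}\int_\R p\vartheta b^2e^{-p^2/2}dp .
\]
Integrate in $y$, and use $b\le1$ and $\int_0^\infty b^2dy\lesssim1+|p|$. Letting $\vartheta$ increase to $(1+p^2)^k$ gives \eqref{db}.
\end{proof}

\subsection{Low field limit as $\ep\to0$}

We construct functions $G_i$ to which Proposition \ref{stab} applies, again omitting the index $i$. In Steps 1--4, the functions $n$, $J$ and $E=-\nabla\phi$ are those of the PNP solution at the shifted time $s=t+\ep^2$. The shift keeps us away from the singularity of \eqref{J} at time zero.

Fix a smooth $\chi:[0,\infty)\to[0,1]$ that equals $1$ near $0$ and is supported in $[0,1)$. Let $r(x)$ be the distance to $\partial\Omega$, choose $r_0$ so that $r$ is smooth on $\{r\le r_0\}$, and put $\ee=\nabla r$.

\medskip
\emph{Step 1. The interior corrector and the boundary layer.}
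For a parameter $y_0\in(0,1]$, put
\[
y=y_0+\frac{\zeta r}{a\ep},\qquad p=v\cdot\ee,\qquad U=\chi(r/r_0)\big(J-(J\cdot\ee)\ee\big),\qquad\sigma=\nabla\cdot U .
\]
Then $U\cdot\ee=0$, and $U=J$ on $\partial\Omega$. The shift by $y_0$ makes $b(y,p)$ smooth up to the wall. All constants will be independent of $y_0$. Let
\[
b_0(y)=\frac1{\sqrt{2\pi}}\int_\R b(y,p)e^{-p^2/2}dp,\qquad b_1(y)=\int_y^\infty b_0(y')\,dy',\qquad\ell=r_0\sqrt{\frac s{1+s}} .
\]
By \eqref{b}, we have $b_0+b_1\lesssim e^{-y}$. Also $\ell\gtrsim\ep$. Define
\[
W=\frac{a\ep}\zeta\,\sigma\big(b_1(y_0)\chi(r/\ell)-b_1(y)\big)\ee,\qquad g=v\cdot(J+W)-(v\cdot U)\,b(y,p).
\]
The field $W$ vanishes on $\partial\Omega$. Its role is to compensate for the mass that the layer carries along the wall.

We compute $R^\sharp=\cK[E](n+\ep g/a)$. The terms of order $1/\ep$ that contain $v\cdot J$ cancel, because $\nabla n-znE=-\zeta J/a^2$ and $L(v\cdot J)=v\cdot J$. Since $U\cdot\ee=0$,
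\[
L\big[(v\cdot U)b\big]=(v\cdot U)\big(-\partial_p^2b+p\,\partial_pb+b\big).
\]
So the terms of order $1/\ep$ that contain $b$ cancel by \eqref{b}. What remains is
\begin{equation}\label{Rs}
\begin{split}
R^\sharp={}&\partial_tn+\frac\ep a\partial_tg+v\otimes v:\big(\nabla J+\nabla W-b\nabla U\big)+\frac\zeta{a\ep}v\cdot W\\
&-(v\cdot U)(v\otimes v:\nabla^2r)\,\partial_pb+zE\cdot(\nabla_vg-vg).
\end{split}
\end{equation}
From \eqref{J} and $s\ge\ep^2$, we have
\[
\ep^{-1}|W|+|\nabla W|\lesssim|J|+|\nabla J|+\ep s^{-1}e^{-cs},\qquad|J|+|W|\lesssim e^{-cs},\qquad|\partial_tg|\lesssim|v|s^{-1}e^{-cs}.
\]
Together with \eqref{db}, this gives $\|R^\sharp\|\lesssim\|\nabla J\|+(1+\ep/s)e^{-cs}$. Hence
\begin{equation}\label{R1}
\int_0^T\|R^\sharp\|^2dt\le C .
\end{equation}

The average of $R^\sharp$ is much smaller. Since $v\cdot U$ is odd in the tangential velocity, $\av g=0$ and $\av{vg}=J+W-b_0(y)U$. Since $U\cdot\nabla y=0$, it follows that
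\begin{align*}
\av{R^\sharp}&=\partial_tn+\nabla\cdot\av{vg}=\nabla\cdot W-\sigma b_0(y)\\
&=\frac{a\ep}\zeta\Big(\frac\sigma\ell\,b_1(y_0)\chi'(r/\ell)+\big(b_1(y_0)\chi(r/\ell)-b_1(y)\big)\nabla\cdot(\sigma\ee)\Big).
\end{align*}
Thus $|\av{R^\sharp}|\lesssim\ep s^{-1}e^{-cs}(\mathbf 1_{r\le\ell}+e^{-cr/\ep})$. The last factor has $L^2$ norm $O(s^{1/4})$, so
\begin{equation}\label{R2}
\int_0^T\|\av{R^\sharp}\|\,dt\lesssim\ep\int_0^\infty s^{-3/4}e^{-cs}ds\lesssim\ep .
\end{equation}

To keep the approximation positive, we replace $g$ by $\xi g$, where $\xi=\chi(\sqrt\ep\,|v|)$. The resulting change in the residual is supported in $\{|v|\ge c\ep^{-1/2}\}$. It is bounded there by $\ep^{-C}e^{-cs}(1+|v|)^C(1+\mathbf 1_{r\le r_0}|\partial_pb|)$. By \eqref{db} and the Gaussian weight, its norm is $O(\ep^ke^{-cs})$ for every $k$.

\medskip
\emph{Step 2. The initial layer.}
Extend $F_0$ to a bounded Lipschitz function on $\R^{2d}$ and mollify it at scale $\ep$. Call the result $\widetilde F_0$, and put $\psi=\widetilde F_0-\av{\widetilde F_0}$. Then
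\[
|\psi-(F_0-n_0)|\lesssim\ep,\qquad|\psi|+|\nabla_{x,v}\psi|\lesssim1,\qquad|\psi|\lesssim\omega+\ep\ \text{ on }\{r\le\ep\}.
\]
With $\tau=\zeta t/\ep^2$, define
\[
I=\chi(t/\ep)\big(1-\chi(r/\ep)\big)e^{-\tau L}\psi .
\]
Mehler's formula gives $|\nabla_ve^{-\tau L}u|\le e^{-\tau}\|\nabla_vu\|_\infty$. If $\av u=0$, it also gives $|e^{-\tau L}u|\lesssim e^{-\tau}(1+|v|)\|u\|_\infty$. Consequently $|I|\lesssim e^{-\tau}(1+|v|)$, $|\nabla_vI|\lesssim e^{-\tau}$, and
\[
|\cK[E]I|\lesssim\ep^{-1}e^{-\tau}(1+|v|)^2\big(1+\ep^{-1}(\omega+\ep)\mathbf 1_{r\le\ep}\big).
\]
Therefore
\begin{equation}\label{R3}
\int_0^T\|\cK[E]I\|\,dt\lesssim\ep+\sqrt\ep\,\omega .
\end{equation}

\medskip
\emph{Step 3. Verification of {\rm(H1)--(H3)}.}
Set
\[
G=n+\frac\ep a\,\xi g+I .
\]
Then $\av G=n$ and $|\ep\xi g|\lesssim\sqrt\ep$. For $t\ge\ep$ we have $I=0$. For $t\le\ep$ we have $n=n_0+O(\sqrt\ep)$ by \eqref{J}, so $n+I$ is within $O(\sqrt\ep)$ of a convex combination of $n_0$ and $e^{-\tau L}F_0$. Thus, for small $\ep$, the function $G$ lies between two fixed positive constants. On $\partial\Omega$,
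\begin{equation}\label{Gwall}
G-n=\frac\ep a\,\xi\,(v\cdot J)\big(1-b(y_0,p)\big).
\end{equation}
This is odd in the tangential velocity, so (H1) holds.

Condition (H2) holds with
\[
\lambda=C\big(e^{-ct}+\ep^{-1}e^{-ct/\ep^2}\big),\qquad P=C\ep e^{-ct}|v|\,|\partial_pb(y,p)|\,\mathbf 1_{r\le r_0}.
\]
Both $\lambda$ and $\lambda^2$ have integrals bounded uniformly in $\ep$. Since $\nabla\mu=-J/(Dn)$ and $\partial_tn=-\nabla\cdot J$, condition (H3) follows from \eqref{J}.

\medskip
\emph{Step 4. The size of $\cR$.}
Take $R'=R^\sharp-\av{R^\sharp}$, and let $R''$ be the rest of the residual. By \eqref{R1}--\eqref{R3}, the first two terms of $\cR$ are $O(\ep^2+\ep\omega^2)$. By \eqref{db} and the change of variable from $r$ to $y$, we have $\int\av{(1+|v|)P^2}\lesssim\ep^3$. So the third term is $O(\ep^2)$.

Incoming velocities have $p>0$. By \eqref{Gwall}, the fourth term is at most
\[
C\int_0^\infty\big(1-b(y_0,p)\big)p\,e^{-p^2/2}dp .
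\]
This tends to zero with $y_0$ by Lemma \ref{milne}, and we choose $y_0$ so that it is at most $\ep^2$. Hence $\cR\lesssim\ep^2+\ep\omega^2$.

\medskip
\emph{Step 5. Conclusion.}
We now undo the time shift. By \eqref{J}, $|n(t+\ep^2)-n(t)|\lesssim\ep$. Therefore, for all $t<T$,
\[
\big\|G(t)-n(t)-e^{-\tau L}(F_0-n_0)\big\|+\|\nabla\phi(t+\ep^2)-\nabla\phi(t)\|\lesssim\ep+\sqrt\ep\,\omega .
\]
Since $\Upsilon(u+u')\le2\Upsilon(u)+2u'^2$, each of $\cH(t)$ and $X^\ep(t)$ is bounded by a constant times the other plus $C(\ep^2+\ep\omega^2)$. Proposition \ref{stab} now gives \eqref{est}.

By considering separately the cases $\log(1+|u|)\ge\alpha$ and $\log(1+|u|)<\alpha$, we see that
\begin{equation}\label{young}
\alpha|u|\le\Upsilon(u)+\alpha^2e^\alpha\qquad(\alpha\ge0,\ u\in\R).
\end{equation}
With $\alpha=\ep$, this shows that $X^\ep\lesssim\ep^2$ implies $\|Z_i^\ep\|_1\lesssim\ep$. Since $n_i^\ep-n_i=\av{Z_i^\ep}$, we obtain \eqref{rate}. The last assertion of Theorem \ref{main} is part of Lemma \ref{lpnp}. \qed

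\section{Proofs of Theorems \ref{sharp} and \ref{general}}

\subsection{Sharpness}

We prove Theorem \ref{sharp}(1) first. Choose $i$, $0<t_1<t_2<T^*$ and a smooth $\psi(x)$ such that $\int(n_i(t_2)-n_i(t_1))\psi\ne0$. By \eqref{rate} and the continuity equation,
\[
c\le\Big|\int_{t_1}^{t_2}\!\!\int J_i^\ep\cdot\nabla\psi\,dt\Big|\lesssim\frac1\ep\Big(\int_{t_1}^{t_2}\|F_i^\ep-n_i\|_1dt\Big)^{1/2}\Big(\int_{t_1}^{t_2}\big\||v|^2(F_i^\ep-n_i)\big\|_1dt\Big)^{1/2}.
\]
On $[t_1,t_2]$ the initial layer is exponentially small, so $\int\av{\Upsilon(F_i^\ep-n_i)}\lesssim\ep^2$. By \eqref{young} with $\alpha=\ep|v|^2$, the last integral is $O(\ep)$. This proves (1).

For (2), suppose that $\sup_{t\le\ep^2}X^\ep=o(\ep)$ along a sequence. The strip $\{r\le\ep\}$ has measure $O(\ep)$. Apply \eqref{young} with $\alpha=\delta(1+|v|)$, let $\ep\to0$, and then let $\delta\to0$. We get
\begin{equation}\label{strip}
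\sup_{t\le\ep^2}\int_{r\le\ep}\av{(1+|v|)|Z_i^\ep|}\,dx=o(\ep).
\end{equation}
Choose a smooth $\psi$ such that $\Xi=\int_{\partial\Omega}\psi\av{(v\cdot\nu)F_{i,0}}\,dS\ne0$, and put $\psi_\ep=\psi\chi(r/\ep)$. By \eqref{strip} and \eqref{J},
\[
\int\big(n_i^\ep(\ep^2)-n_{i,0}\big)\psi_\ep=o(\ep).
\]
On the other hand, $J_i^\ep=(a_i/\ep)\big(\av{vZ_i^\ep}+e^{-\zeta_it/\ep^2}\av{vF_{i,0}}\big)$. By the continuity equation and \eqref{strip}, the same integral equals
\[
\int_0^{\ep^2}\!\!\int J_i^\ep\cdot\nabla\psi_\ep\,dt=\ep\,\frac{a_i}{\zeta_i}(1-e^{-\zeta_i})\,\Xi+o(\ep).
\]
This is a contradiction, and Theorem \ref{sharp} is proved. \qed

\subsection{General data}

We turn to Theorem \ref{general}. The energy inequality bounds $E^\ep$ in $L^\infty_tL^2_x$ and $n_i^\ep$ in $L^\infty_t(L\log L)$. The limits inherit these bounds. We omit the index $i$.

\medskip
\emph{Step 1. A short-time estimate.}
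Let $\beta_0$ be smooth, with $\beta_0''<0$ on $[0,2)$ and $\beta_0'=0$ on $[2,\infty)$. The function
\[
\Phi(u)=\beta_0(1)+\beta_0'(1)(u-1)-\beta_0(u)
\]
is comparable to $\min(|u-1|,|u-1|^2)$ on $[0,\infty)$. Let $G=G(x)>0$ be smooth, put $u=F^\ep/G$, and use \eqref{ren} with $\Theta=G\beta_0(s/G)$. The contribution of the wall is nonnegative by \eqref{bc} and Jensen's inequality. Since $\av{v(\beta_0-u\beta_0')}=-\av{u\beta_0''\nabla_vu}$, we get
\begin{align*}
\frac d{dt}\int\av{G\beta_0(u)}&\ge\int\Big\langle|\beta_0''(u)|\Big(\frac\zeta{\ep^2}G|\nabla_vu|^2+\frac a\ep u\nabla_vu\cdot(\nabla G-zGE^\ep)\Big)\Big\rangle\\
&\ge-C\int\frac{|\nabla G-zGE^\ep|^2}G .
\end{align*}
Mass is conserved, so $\frac d{dt}\int\av{G\Phi(u)}\lesssim\|\nabla\sqrt G\|^2+\|G\|_\infty$. If $\|G\|_1\le C$, it follows that, for $t'\le t$,
\begin{equation}\label{short}
\|F^\ep(t)-G\|_1\le\theta\Big(\|F^\ep(t')-G\|_1+(t-t')\big(\|\nabla\sqrt G\|^2+\|G\|_\infty\big)\Big),
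\end{equation}
where $\theta(x)=C(x+\sqrt x)$. By approximation, \eqref{short} holds for every $G\in H^1(\Omega)$ that lies between two positive constants and satisfies $\|G\|_1\le C$.

\medskip
\emph{Step 2. Uniform convergence.}
After passing to a subsequence, $\|F^\ep(t')-n(t')\|_1\to0$ for almost every $t'$. Divide $[0,T]$ into intervals $I_j$ of equal length $\delta<t_0$. In each, choose such a time $t_j$ with
\[
\delta\,\|\nabla\sqrt{n(t_j)}\|^2\le\int_{I_j}\|\nabla\sqrt n\|^2dt .
\]
The right side tends to zero with $\delta$, uniformly in $j$. For $k\ge2$, let $G_j=\min(\max(n(t_j),1/k),k)$. The bound in $L\log L$ gives $\|n(t_j)-G_j\|_1\lesssim1/\log k$. By \eqref{short},
\[
\limsup_{\ep\to0}\ \max_j\sup_{t\in I_{j+1}}\|F^\ep(t)-G_j\|_1\le\theta\Big(\frac C{\log k}+2\max_j\int_{I_j}\|\nabla\sqrt n\|^2dt+2k\delta\Big).
\]
Let $\delta\to0$ and then $k\to\infty$. We conclude that $F^\ep$ is a Cauchy sequence in $C([t_0,T];L^1(M\,dx\,dv))$. Its limit is $n$, so the original sequence converges as well.

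The Poisson equation now gives $E^\ep\to E$ in $L^1$, uniformly on $[t_0,T]$. Interpolation with the $L^2$ bound gives the convergence for $p<2$. If $d=2$ and $\|\psi\|_{H^1}\le1$, then Trudinger's inequality and the bound in $L\log L$ give $\int|n^\ep-n|\psi^2\le C$. Hence
\[
\int|n^\ep-n||\psi|\le k\|n^\ep-n\|_1+C/k\qquad\text{for every }k>0 .
\]
So $n^\ep\to n$ in $(H^1)'$, uniformly on $[t_0,T]$. This is the case $p=2$.

\medskip
\emph{Step 3. Uniqueness of the limit for $d=2$.}
This is a standard argument. Let $n$ and $\tilde n$ be two limits with the same initial data. Ladyzhenskaya's inequality gives $n,\tilde n\in L^2_{t,x}$, and then $E\in L^4_{t,x}$. Let $\psi_i$ solve $-\Delta\psi_i=n_i-\tilde n_i$ with Neumann conditions, and put $Y=\sum_i\|\nabla\psi_i\|^2$. The $L\log L$ bound shows that $Y$ is bounded, and
\[
\|\nabla\psi\|_{L^4}^2\lesssim\sqrt Y\,\|n-\tilde n\| .
\]
So we may test the difference of the equations with $\psi_i$, which gives
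\[
Y'+c\|n-\tilde n\|^2\lesssim\|n-\tilde n\|\,\|E\|_{L^4}\|\nabla\psi\|_{L^4}+\|\tilde n\|\,\|\nabla\psi\|_{L^4}^2 .
\]
By Young's inequality, $Y'\lesssim(\|E\|_{L^4}^4+\|\tilde n\|^2)Y$, and hence $Y=0$. All subsequences therefore have the same limit. This completes the proof of Theorem \ref{general}. \qed

\begin{thebibliography}{99}\small
\bibitem{BSS} C. Bardos, R. Santos and R. Sentis, Diffusion approximation and computation of the critical size, Trans. Amer. Math. Soc. 284 (1984), 617--649.
\bibitem{BHN} P. Biler, W. Hebisch and T. Nadzieja, The Debye system: existence and large time behavior of solutions, Nonlinear Anal. 23 (1994), 1189--1209.
\bibitem{Bl} A. Blaustein, Diffusive limit of the Vlasov--Poisson--Fokker--Planck model: quantitative and strong convergence results, SIAM J. Math. Anal. 55 (2023); arXiv:2210.10396.
\bibitem{BFPR} D. Bothe, A. Fischer, M. Pierre and G. Rolland, Global existence for diffusion-electromigration systems in space dimension three and higher, Nonlinear Anal. 99 (2014), 152--166.
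\bibitem{BDM} E. Bouin, J. Dolbeault and A. Mellet, Nonlinear kinetic Fokker--Planck equations: existence and diffusion limits, arXiv:2606.31899.
\bibitem{Br} Y. Brenier, Convergence of the Vlasov--Poisson system to the incompressible Euler equations, Comm. Partial Differential Equations 25 (2000), 737--754.
\bibitem{CCP} J. A. Carrillo, Y.-P. Choi and Y. Peng, Large friction-high force fields limit for the nonlinear Vlasov--Poisson--Fokker--Planck system, arXiv:2103.12276.
\bibitem{CH} L. Cesbron and H. Hutridurga, Diffusion limit for Vlasov--Fokker--Planck equation in bounded domains, arXiv:1604.08388.
\bibitem{CJ} Y.-P. Choi and J. Jung, Quantitative light-particle limit for the Vlasov--Fokker--Planck--Navier--Stokes system, arXiv:2601.19110.
\bibitem{CIL} P. Constantin, M. Ignatova and F.-N. Lee, Nernst--Planck--Navier--Stokes systems far from equilibrium, Arch. Ration. Mech. Anal. 240 (2021), 1147--1168.
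\bibitem{EM} N. El Ghani and N. Masmoudi, Diffusion limit of the Vlasov--Poisson--Fokker--Planck system, Commun. Math. Sci. 8 (2010), 463--479.
\bibitem{FQ} Z. Fang and K. Qi, Hydrodynamic limit of the Vlasov--Poisson--Fokker--Planck system in low-field regime, arXiv:2512.08346.
\bibitem{Fi} J. Fischer, Weak--strong uniqueness of solutions to entropy-dissipating reaction--diffusion equations, Nonlinear Anal. 159 (2017), 181--207.
\bibitem{GG} H. Gajewski and K. Gr\"oger, On the basic equations for carrier transport in semiconductors, J. Math. Anal. Appl. 113 (1986), 12--35.
\bibitem{Go} T. Goudon, Hydrodynamic limit for the Vlasov--Poisson--Fokker--Planck system: analysis of the two-dimensional case, Math. Models Methods Appl. Sci. 15 (2005), 737--752.
\bibitem{HR} M. Herda and L. M. Rodrigues, Large-time behavior of solutions to Vlasov--Poisson--Fokker--Planck equations: from evanescent collisions to diffusive limit, J. Stat. Phys. 170 (2018), 895--931.
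\bibitem{KW} K. Kim and M. Weidner, Sharp regularity near the grazing set for kinetic Fokker--Planck equations, arXiv:2603.04121.
\bibitem{MT} N. Masmoudi and M. L. Tayeb, Diffusion limit of a semiconductor Boltzmann--Poisson system, SIAM J. Math. Anal. 38 (2007), 1788--1807.
\bibitem{Mi} S. Mischler, Kinetic equations with Maxwell boundary conditions, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 43 (2010), 719--760.
\bibitem{Po} F. Poupaud, Diffusion approximation of the linear semiconductor Boltzmann equation: analysis of boundary layers, Asymptotic Anal. 4 (1991), 293--317.
\bibitem{PS} F. Poupaud and J. Soler, Parabolic limit and stability of the Vlasov--Fokker--Planck system, Math. Models Methods Appl. Sci. 10 (2000), 1027--1045.
\bibitem{WLL} H. Wu, T.-C. Lin and C. Liu, Diffusion limit of kinetic equations for multiple species charged particles, Arch. Ration. Mech. Anal. 215 (2015), 419--441; arXiv:1306.3053.
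\bibitem{Ya} H.-T. Yau, Relative entropy and hydrodynamics of Ginzburg--Landau models, Lett. Math. Phys. 22 (1991), 63--80.
\bibitem{Zh} M. Zhong, Diffusion limit and the optimal convergence rate of the Vlasov--Poisson--Fokker--Planck system, Kinet. Relat. Models 15 (2022); arXiv:2208.03746.
\end{thebibliography}

\end{document}
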